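\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\mrd}{\,\mathrm{d}}

\begin{document}

\title{Uniqueness and reconstruction of a flow from its Doppler spectra with two or three axis data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Doppler spectrum of a flow on a ray is the distribution of the longitudinal velocity along that ray. We show that filtered back-projection of its moments gives polynomial equations for the velocity at each point, and that three rotation axes determine every flow satisfying an explicit generic condition. Two axes and two moments already determine an open dense set of flows, potential part included, and neither number can be lowered. Some flows are not determined by any amount of spectral data. In the potential case we find all pairs with equal spectra.
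\end{abstract}

\section{Introduction}

In Doppler tomography each ray delivers a whole spectrum of velocities, but the standard theory uses only its first moment. This is the longitudinal ray transform of the flow, which determines the vorticity and misses the potential part \cite{SSLP,Sh}. Whether the full spectra determine the flow is a question going back to Sparr, Str\aa hl\'en, Lindstr\"om and Persson \cite{SSLP}. Andersson \cite{An} introduced the higher moments as a transform and related them to nonlinear differential equations for the flow. Lionheart \cite{Li} proposed to recover the potential part from the second moment, which for a potential flow gives the adjugate of the Hessian and so leaves a choice of sign. We know of no uniqueness theorem for general flows, nor of a description of the ambiguities. (The linear problems with weights $t^k$ along the ray, as in \cite{Mi}, use different data.)

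We follow the method that Desai and Lionheart \cite{DL}, building on \cite{LS}, used for the transverse ray transform. The data for one rotation axis are read as longitudinal ray transforms on the slices, filtered back-projection extracts their Saint-Venant components, and a few axes together give a closed algebraic system. Here the Saint-Venant components of all the moments combine into one Jacobian, and the system lives in physical space rather than in frequency space.

We obtain an explicit uniqueness criterion (Theorem~\ref{th:crit}), which generic flows satisfy for three axes (Theorem~\ref{th:three}). We then show that two axes and two moments determine a generic flow, and that three moments do so in the plane (Theorem~\ref{th:two}). Uniqueness fails when the radial motion is reversed in an ellipsoidal shell. For potential flows we prove that it fails in no other way (Theorem~\ref{th:pot}). For arbitrary flows we prove the same except in one case, which involves flexible closed surfaces and which we leave open (Theorem~\ref{th:shell}).

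\section{Definitions and notation}

Let $\Omega\subset\R^3$ be a bounded convex open set with smooth boundary. A \emph{flow} is a field $v\in C^\infty(\overline\Omega;\R^3)$, extended by zero. Its \emph{Doppler spectrum} on the ray $\{x+t\xi\}$, $|\xi|=1$, is the image of Lebesgue measure on $\{t: x+t\xi\in\Omega\}$ under $t\mapsto\ip{v(x+t\xi)}{\xi}$. The moments of the spectrum are
\[
M_kv(\xi,x)=\int\ip{v(x+t\xi)}{\xi}^k\mrd t,\qquad k\ge1 .
\]
The data \emph{for the axis} $\eta$, $|\eta|=1$, are those with $\xi\in\eta^\perp$. A flow is \emph{determined} by certain data if no other flow has the same data.

For a fixed axis we put $V=\eta\times v$, a field tangent to the slices parallel to $\eta^\perp$. Let $A$ be the $2\times2$ matrix $(\partial_jV_i)$ in orthonormal coordinates on the slice, and let $\nabla'$ be the gradient in the slice. We write
\begin{equation}\label{eq:n}
\omega=\tr A=-\ip{\eta}{\curl v},\qquad \delta=\det A,\qquad n_\eta[v]=\nabla'\delta-A^T\nabla'\omega .
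\end{equation}
The vector $n_\eta[v]\in\eta^\perp$ is a homogeneous quadratic expression in the derivatives of $v$. We also write $S[v]=\sym Dv$. If the quadratic form $S[v]$ vanishes on $\eta^\perp$ at a point, then $A=\lambda I$ there and $\nabla'\delta=\lambda\nabla'\omega$. Thus, pointwise,
\begin{equation}\label{eq:nzero}
S[v]|_{\eta^\perp}=0\quad\Longrightarrow\quad n_\eta[v]=0 .
\end{equation}

We identify a symmetric tensor field with a homogeneous polynomial $f=\sum f_\gamma(x)\xi^\gamma$. Its Saint-Venant component on the slices is
\[
W_\eta f=\sum(\nabla\times\eta)^\gamma f_\gamma ,
\]
where $\nabla\times\eta$ is the vector of operators $\sum_{j,k}\epsilon_{ijk}\eta_k\partial_j$. Since $\ip{\nabla\times\eta}{\nabla}=0$, the operator $W_\eta$ annihilates every field of the form $\ip{\xi}{\nabla}F$.

A \emph{rigid field} is one of the form $\alpha+\beta\times x$. Its longitudinal component is constant on every ray. A smooth field $b$ along a surface is a \emph{bending} if $\ip{\partial_eb}{e}=0$ for all tangent vectors $e$. A surface is \emph{infinitesimally rigid} if every bending is the restriction of a rigid field. Closed surfaces are smooth, compact and connected. An \emph{ovaloid} is a closed surface with Gauss curvature $K>0$; it bounds a convex body. Sections~\ref{sec:shell} and \ref{sec:pot} use three classical theorems.
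\begin{itemize}
\item[(C1)] A smooth rank two field $f$ on $\Omega$ with $W_\eta f=0$ for all $\eta$ equals $\sym Db$ for a smooth field $b$ (Saint-Venant; see \cite{Gu}).
\item[(C2)] Ovaloids are infinitesimally rigid (Liebmann and Blaschke; see \cite[Ch.~12]{Sp}).
\item[(C3)] Let $h$ be the distance from an interior point to the tangent planes of an ovaloid. If $K/h^4$ is constant, the ovaloid is an ellipsoid centred at that point (Blaschke \cite{Bl}; see also \cite{De}).
\end{itemize}

\section{Relations between transforms}

The moment $M_kv$ is the longitudinal ray transform of the tensor $\ip v\xi^k$. We extract from it the compactly supported distribution
\begin{equation}\label{eq:rho}
\rho_k=\frac{(-1)^k}{k!}\,W_\eta\ip v\xi^k
=\frac{(-1)^k}{k!}\sum_{i_1,\dots,i_k}\partial_{i_1}\cdots\partial_{i_k}(V_{i_1}\cdots V_{i_k}),
\end{equation}
which is smooth inside $\Omega$. For a unit vector $\xi\in\eta^\perp$ put $\zeta=\eta\times\xi$, so that $\ip V\zeta=\ip v\xi$. Testing \eqref{eq:rho} against $e^{-i\ip yx}$ with $y=\sigma\zeta+\tau\eta$ gives
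\[
\hat\rho_k(\sigma\zeta+\tau\eta)=\frac{(-i\sigma)^k}{k!}\iint e^{-i(\sigma p+\tau z)}M_kv(\xi,p\zeta+z\eta)\mrd p\mrd z .
\]
Every frequency $y$ has this form. By the projection slice theorem \cite{Na}, the scalar x-ray transform of $\rho_k$ on the slices is $(-\partial_p)^kM_kv/k!$. We have therefore the following lemma. Relations of this kind are not new; see \cite{An,DL,Li}.

\begin{lemma}\label{le:fbp}
The $k$th moment for the axis $\eta$ determines $\rho_k$. In the sense of distributions,
\[
\rho_k=\frac{(-1)^k}{2\,k!}\,|\nabla'|\,B_\eta\,\partial_p^kM_kv ,
\]
where $B_\eta$ averages over the rays through a point that are normal to $\eta$, and $|\nabla'|$ is the ramp filter on the slices.
\end{lemma}

Now let two flows $v,w$ have the same first moment for two non-parallel axes. Since $\rho_1=\ip{\eta}{\curl v}$, the distribution $\curl(v-w)$ is everywhere parallel to one fixed vector. It is divergence free and compactly supported, so it vanishes. This gives the following known fact \cite{Sh}.

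\begin{lemma}\label{le:phi}
If $M_1v=M_1w$ for two non-parallel axes, then
\[
v=m+\nabla\phi,\qquad w=m-\nabla\phi ,
\]
where $m=(v+w)/2$, $\phi\in C^\infty(\overline\Omega)$ and $\phi=0$ on $\partial\Omega$.
\end{lemma}

Whenever two flows are compared, $m$ and $\phi$ have this meaning. We write $H=D^2\phi$, and $C$ for the adjugate matrix of $H$.

\section{Main algebraic equations}

\subsection{Derivation of the system of equations}

Fix an axis, and for the present argument extend $V$ to a smooth compactly supported field normal to $\eta$. For small $s$ the map $x\mapsto x+sV(x)$ is a diffeomorphism with Jacobian $\det(I+sA)$. Define a smooth function $P$ by
\begin{equation}\label{eq:P}
P(x+sV(x),s)=1+s\,\omega(x)+s^2\delta(x).
\end{equation}
For a test function $\chi$ supported in $\Omega$, a change of variables gives
\[
\int\frac{\chi(x)}{P(x,s)}\mrd x=\int\chi(x+sV(x))\mrd x .
\]
Differentiating $k$ times at $s=0$ shows that the Taylor series of $1/P$ in $s$ is $1+\sum\rho_ks^k$. This is a form of Lagrange's expansion. The Taylor coefficients $P_k$ of $P$ are therefore obtained from the data by the recursion
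\begin{equation}\label{eq:rec}
P_0=1,\qquad P_k=-\sum_{j=1}^k\rho_jP_{k-j}.
\end{equation}

The right side of \eqref{eq:P} is only quadratic in $s$, and this is what produces equations for $V$. The coefficient of $s^k$ on the left side is $Q_k(x,V(x))$, where
\[
Q_k(x,X)=\sum_{j=0}^{k-1}\frac1{j!}D^jP_{k-j}(x)[X,\dots,X],\qquad X\in\eta^\perp .
\]
Hence $P_1=\omega$, $P_2+\ip V{\nabla\omega}=\delta$, and $Q_k(x,V(x))=0$ for $k\geq3$.

Differentiating \eqref{eq:P} in the slice gives
\[
(I+sA^T)(\nabla'P)(x+sV,s)=s\nabla'\omega+s^2\nabla'\delta .
\]
The coefficient of $s^{k-1}$ in $(\nabla'P)(x+sV,s)$ is $\partial_XQ_k(x,V)$. Comparing coefficients, we find that this equals $\nabla'\omega$, $n_\eta[v]$ and $-A^Tn_\eta[v]$ for $k=2,3,4$ respectively. We collect these facts.

\begin{lemma}\label{le:alg}
The polynomial $Q_k(x,\cdot)$ is determined by the first $k$ moments for the axis $\eta$. At every point of $\Omega$ we have $P_1=\omega$, $P_2=\delta-\ip V{\nabla\omega}$ and
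\begin{align}
Q_3(x,V)&=P_3+\ip V{\nabla P_2}+\tfrac12D^2P_1[V,V]=0,\label{eq:Q3}\\
Q_4(x,V)&=P_4+\ip V{\nabla P_3}+\tfrac12D^2P_2[V,V]+\tfrac16D^3P_1[V,V,V]=0.\label{eq:Q4}
\end{align}
Moreover $\partial_XQ_3(x,V)=n_\eta[v]$ and $\partial_XQ_4(x,V)=-A^Tn_\eta[v]$.
\end{lemma}

We record three consequences. Where $\omega$ vanishes identically, $P_2=\delta=-\rho_2$ and $P_3=-\rho_3$, so \eqref{eq:Q3} becomes the linear equation
\begin{equation}\label{eq:lin}
\ip{\eta\times v}{\nabla\delta}=\rho_3 .
\end{equation}
If $v,w$ are as in Lemma~\ref{le:phi} and also share $M_2$ for the axis $\eta$, equality of $P_2$ gives
\begin{equation}\label{eq:E2}
\delta[v]-\delta[w]=2\ip{\eta\times\nabla\phi}{\nabla\omega}.
\end{equation}
If they share $M_3$ as well, subtract the two equations \eqref{eq:Q3}. As $Q_3$ is quadratic, the difference is $\ip{\eta\times\nabla\phi}{n_\eta[v]+n_\eta[w]}$. As $n_\eta$ is also quadratic, we obtain
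\begin{equation}\label{eq:E3}
\ip{\eta\times\nabla\phi}{\,n_\eta[m]+n_\eta[\nabla\phi]}=0,\qquad n_\eta[\nabla\phi]=\nabla'\ip{C\eta}{\eta}.
\end{equation}

\subsection{A criterion for uniqueness}

With a flow $v$ and an axis $\eta$ we associate the vector fields
\[
Y_\eta=\eta\times n_\eta[v],\qquad Z_\eta=\eta\times A^Tn_\eta[v].
\]
A set is \emph{invariant} under a field if it contains the whole integral curve through each of its points.

Suppose that $w\ne v$ has the same first four moments as $v$ for a set of axes, two of them non-parallel. Then $\phi$ has a nonzero maximum or minimum. The set $\mathcal M$ where this value is attained is a nonempty compact subset of $\Omega$. For each axis and $k=3,4$, both $\eta\times v$ and $\eta\times w$ are roots of the same polynomial $Q_k$. Hence
\[
\ip{\eta\times N_k}{\nabla\phi}=0,\qquad
N_k(x)=\int_0^1\partial_XQ_k\big(x,\eta\times(tv+(1-t)w)\big)\mrd t .
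\]
Thus $\phi$ is constant along the integral curves of the smooth field $\eta\times N_k$, and $\mathcal M$ is invariant under this field. On $\mathcal M$ we have $v=w$, so Lemma~\ref{le:alg} gives $\eta\times N_3=Y_\eta$ and $\eta\times N_4=-Z_\eta$ there. The integral curves lying in $\mathcal M$ are therefore also integral curves of $Y_\eta$ and $-Z_\eta$. This proves the following.

\begin{theorem}\label{th:crit}
Let a set of axes contain two that are not parallel. If no nonempty compact subset of $\Omega$ is invariant under all the fields $Y_\eta$ and $Z_\eta$, then $v$ is determined by its first four moments for these axes. If none is invariant under all the $Y_\eta$, three moments suffice.
\end{theorem}

The competing flow need not be close to $v$, and it is not assumed to agree with $v$ on $\partial\Omega$.

\subsection{Three orthogonal axes}

Take the axes $e_1,e_2,e_3$. For $\eta=e_i$ let $n^i=n_\eta[v]$, and let $d_i=\det(n^i,A^Tn^i)$, computed in the slice. Consider the condition
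\begin{itemize}
\item[(G)] the set $F=\{x\in\Omega:d_1=d_2=d_3=0\}$ is at most countable, and at each of its points some $n^i$ is nonzero.
\end{itemize}

Assume (G), and suppose that $\mathcal M$ is a nonempty compact invariant set. Given $a\in\R^3$, let $x$ be a point of $\mathcal M$ farthest from $a$. If $d_i(x)\ne0$, then $Y_{e_i}$ and $Z_{e_i}$ are tangent to the slice and independent at $x$. Composing their flows shows that $\mathcal M$ contains a disc centred at $x$, which is impossible at a farthest point. So $x\in F$, and some $Y_{e_i}(x)\ne0$. Its integral curve stays in $\mathcal M$, whence $\ip{x-a}{Y_{e_i}(x)}=0$. Every $a\in\R^3$ thus lies on one of countably many planes. This is absurd, so Theorem~\ref{th:crit} applies.

Next we show that (G) is generic. For $\eta=e_3$ we have $V=(-v_2,v_1)$, and the components of $n^3$ are
\begin{align*}
&(A_{22}-A_{11})V_{1,11}-2A_{21}V_{1,12}-A_{21}V_{2,22}-A_{12}V_{2,11},\\
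&(A_{11}-A_{22})V_{2,22}-2A_{12}V_{2,12}-A_{12}V_{1,11}-A_{21}V_{1,22},
\end{align*}
where $A_{22}-A_{11}=2S_{12}$ and $S=S[v]$. The four derivatives $V_{1,11}$, $V_{1,12}$, $V_{2,12}$, $V_{2,22}$ do not occur in $n^1$ or $n^2$.

If $S_{12}\ne0$, then $n^3$ is a surjective affine function of these four. To see this, use $V_{1,12},V_{2,12}$ when $A_{12}A_{21}\ne0$, and $V_{1,11},V_{2,22}$ otherwise. In this case $A$ is not scalar, so $d_3$ is a nonzero quadratic form in $n^3$. The other axes are treated alike.

Divide the space of $2$-jets into eight pieces, according to which of $S_{12},S_{13},S_{23}$ vanish. Each axis contributes one independent condition to $d_1=d_2=d_3=0$: either the vanishing of its entry of $S$, or a nontrivial equation in its own four derivatives. So this algebraic set has codimension at least $3$. The set $n^1=n^2=n^3=0$ has codimension at least $4$. Indeed, an axis whose entry of $S$ is nonzero contributes two conditions, and on the remaining piece, of codimension $3$, the polynomial $n^3$ is not identically zero.

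Both sets are finite unions of manifolds \cite{BCR}. As $\pi$ ranges over polynomial fields of degree at most two, $(x,\pi)\mapsto j^2(v+\pi)(x)$ is a submersion. By parametric transversality \cite{Hi}, for almost every $\pi$ the jet of $v+\pi$ misses the second set and meets the first at countably many points at most. We have proved the next theorem.

\begin{theorem}\label{th:three}
A flow satisfying {\rm(G)} is determined by its first four moments for three orthogonal axes. For any flow $v$, the flow $v+\pi$ satisfies {\rm(G)} for almost every polynomial field $\pi$ of degree at most two.
\end{theorem}

To reconstruct, one computes $\rho_1,\dots,\rho_4$ by Lemma~\ref{le:fbp} and $P_1,\dots,P_4$ by \eqref{eq:rec}. One then solves \eqref{eq:Q3} and \eqref{eq:Q4}, three quadratics and three cubics, for $v(x)$. Under (G), exactly one smooth branch of solutions reproduces the data.

The rows of the Jacobian of this system are $-Y_{e_i}$ and $Z_{e_i}$. It has rank three, for instance, wherever two of the $d_i$ are nonzero. On a compact set $L\subset\Omega$ where the rank is three, the residual at a vector near $v(x)$ is bounded below by a multiple of its distance from $v(x)$. Hence any flow $\tilde v$ uniformly close to $v$ on $L$ satisfies
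\[
\sup_L|v-\tilde v|\le c(v,L)\max_{\eta=e_i,\ 1\le k\le4}\|P_k-\tilde P_k\|_{C^{4-k}(L)} .
\]

\section{Two axes and two moments}

Data for one axis do not involve $\ip v\eta$, and first moments do not see $\nabla\phi$. So two axes and two moments are the least one could use. We show that they are generically enough, at the price of a less explicit condition. We also treat planar flows on a smooth bounded convex plane domain. For these Lemmas~\ref{le:fbp}--\ref{le:alg} hold with a single axis, the normal to the plane.

We begin with Aleksandrov's contact argument. Let $U$ be a connected component of $\{x\in\Omega:\nabla\phi\ne0\}$. The field equal to $\nabla\phi$ on $U$ and zero elsewhere is Lipschitz on $\Omega$, because $\nabla\phi=0$ on $\partial U\cap\Omega$. Its derivative is symmetric almost everywhere, so it is the gradient of a nonconstant function $\psi\in C^1(\overline\Omega)$. At a boundary point $\nabla\psi$ equals $\nabla\phi$ or $0$, and so is normal to $\partial\Omega$. Thus $\psi$ is constant on $\partial\Omega$.

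After a change of sign we may suppose that $\max\psi$ exceeds the boundary value. For small $a\neq0$ the function $\psi-\ip ax$ then has an interior maximum. This point lies in $U$, and there $\nabla\phi=a$ and $H\le0$. By Sard's theorem we may take $a$ to be a regular value of $\nabla\phi$, which gives the following.

\begin{lemma}\label{le:abp}
Every component of $\{\nabla\phi\ne0\}$ contains a point where $H$ is definite.
\end{lemma}

Suppose now that $v\ne w$ share two moments for the axes $e_2$ and $e_3$. Writing $\phi_j=\partial_j\phi$, equation \eqref{eq:E2} reads, for $j=2,3$,
\begin{equation}\label{eq:E2c}
(\phi_1\partial_j-\phi_j\partial_1)(\partial_jm_1-\partial_1m_j)
=\phi_{11}\partial_jm_j+\phi_{jj}\partial_1m_1-\phi_{1j}(\partial_1m_j+\partial_jm_1).
\end{equation}
By Lemma~\ref{le:abp} there is an open set on which $H$ is definite, and after shrinking it we have $\phi_1\ne0$. If $v$ vanished on this set, then $m=-\nabla\phi$ and \eqref{eq:E2c} would give $\phi_{11}\phi_{22}=\phi_{12}^2$, which is false. Shrinking again, we obtain an open set $O$ on which $H$ is definite, $\phi_1\ne0$ and $v\ne0$.

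On $O$ we can solve \eqref{eq:E2c} for $\partial_1\partial_jm_j$. Order the derivatives of $m_j$ by total degree, and then by the power of $\partial_j$. Differentiating \eqref{eq:E2c} up to ten times expresses every derivative of $m_j$ of order at most $12$ that contains $\partial_1\partial_j$ as a rational function of the remaining derivatives of $m$ and those of $\phi$. There are $\binom{13}3=286$ such derivatives for each $j$.

The $12$-jet of $v=m+\nabla\phi$ has $3\binom{15}3=1365$ components, and that of $\nabla\phi$ has $\binom{16}3-1=559$ independent ones. So at every point of $O$ the $12$-jet of $v$ lies in the image of a fixed rational map of
\[
1365-2\cdot286+559=1352
\]
variables. The Zariski closure of this image has codimension at least $13$ \cite{BCR}.

In the plane we suppose that three moments agree, and choose $O$ in the same way. We have \eqref{eq:E2c} with $j=2$, and \eqref{eq:E3} in the form
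\[
(\phi_1\partial_2-\phi_2\partial_1)(\phi_{11}\phi_{22}-\phi_{12}^2)+\ip{\eta\times\nabla\phi}{n_\eta[m]}=0 .
\]
The coefficient of $\phi_{222}$ here is $\phi_1\phi_{11}\ne0$. For $k=2,\dots,12$ in turn, differentiate both equations $k-2$ times. The first gives the derivatives of $m_2$ of order $k$ that contain $\partial_1\partial_2$. The second then gives those of $\phi$ of order $k+1$ that contain $\partial_2^3$, in order of increasing power of $\partial_2$. There remain $91$ free parameters for $m_1$, $25$ for $m_2$ and $38$ for $\phi$. The $12$-jet of $v$ has $182$ components, so the codimension is at least $28$.

In both cases the codimension exceeds the dimension of $\Omega$. Hence the jet of $v+\pi$ avoids the algebraic set on $\overline\Omega$ for almost every polynomial field $\pi$ of degree at most $12$. Avoiding a closed set on $\overline\Omega$ is also an open condition. We state the outcome as a theorem.

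\begin{theorem}\label{th:two}
There is an algebraic set $\mathcal A$ of $12$-jets, of codimension at least $13$, with the following property. A flow $v$ is determined by its first two moments for the axes $e_2,e_3$, unless its $12$-jet lies in $\mathcal A$ throughout some nonempty open subset of $\{v\ne0\}$. In particular, the flows so determined contain an open dense subset of $C^\infty(\overline\Omega;\R^3)$. The same statements hold for planar flows and their first three moments.
\end{theorem}

Nothing is required on the boundary or where $v=0$. Perturbing by $\chi\pi$, with a suitable function $\chi$, gives generic uniqueness also among flows that vanish on $\partial\Omega$, or outside a given ball.

\section{Insufficiency in ellipsoidal shells}\label{sec:shell}

A radial flow and its negative have the same spectra. This familiar symmetry is part of a much larger family. Let $q(x)=\ip{G(x-x_0)}{x-x_0}$ with $G$ positive definite. We call a set $\{r_-<q<r_+\}\subset\Omega$, $r_-\geq0$, a \emph{reversal shell} for $v,w$ if on it
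\begin{equation}\label{eq:shell}
\begin{split}
v&=\alpha(q)+\beta(q)\times x+g(q)\nabla q,\\
w&=\alpha(q)+\beta(q)\times x-g(q)\nabla q,
\end{split}
\end{equation}
for some smooth functions $\alpha,\beta,g$ with $g\neq0$.

On any ray, reflect about the point where $q$ is least. This preserves length, $q$ and $\ip{\alpha(q)+\beta(q)\times x}{\xi}$, and it reverses $\ip{\nabla q}{\xi}$. Inside the shell it therefore exchanges $\ip v\xi$ and $\ip w\xi$. Adding over shells, we obtain the next lemma.

\begin{lemma}\label{le:shell}
If $\{v\ne w\}$ is a disjoint union of reversal shells, then $v$ and $w$ have the same Doppler spectrum on every ray.
\end{lemma}

Smooth examples arise by taking $g$ flat at $r_\pm$, with $\alpha,\beta$ arbitrary and any common smooth continuation outside the shell.

We turn to the converse. In the rest of this section $v$ and $w$ share three moments for all axes, and $U$ is a component of $\{v\ne w\}=\{\nabla\phi\neq0\}$. By Sard's theorem $U$ contains closed level surfaces of $\phi$, since nonzero levels stay away from $\partial\Omega$. On a level surface we have the standard identity
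\[
\Delta:=\ip{C\nabla\phi}{\nabla\phi}=|\nabla\phi|^4K .
\]

\subsection{Rigid level surfaces are ovaloids}

Since $\ip v\xi^2-\ip w\xi^2=4\ip m\xi\ip{\nabla\phi}\xi$, Lemma~\ref{le:fbp} and (C1) give a smooth field $b$ on $\Omega$ with
\[
\sym Db=\sym(m\otimes\nabla\phi).
\]
Thus $b$ is a bending of every level surface. Suppose that the closed level surface $\Sigma\subset U$, on which $\phi=c$, is infinitesimally rigid. After subtracting a rigid field, $b$ vanishes on $\Sigma$. So $b=(\phi-c)u$ near $\Sigma$ with $u$ smooth, and
\[
\sym(u\otimes\nabla\phi)+(\phi-c)\sym Du=\sym(m\otimes\nabla\phi).
\]
On $\Sigma$ this gives $u=m$. Contracting twice with a vector $e$ tangent to a nearby level surface gives $\ip{\partial_eu}e=0$, and by continuity this holds on $\Sigma$ too. So $m$ is a bending of $\Sigma$, and hence agrees there with a rigid field.

Let $\nu$ be the unit normal at a point of $\Sigma$. We have just seen that $S[m]$ vanishes on $\nu^\perp$, so $n_\nu[m]=0$ by \eqref{eq:nzero}. In \eqref{eq:E3} take $\eta$ parallel to $\nu+\varepsilon e$ with $e\in\nu^\perp$, divide by $\varepsilon$, and let $\varepsilon\to0$. The result is $n_\nu[\nabla\phi]=0$, that is, $\ip{(\partial_eC)\nu}{\nu}=0$ for all tangent $e$. Consequently
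\[
\partial_e\Delta=\ip{(\partial_eC)\nabla\phi}{\nabla\phi}+2\det H\,\ip{\nabla\phi}{e}=0 .
\]
A closed surface has a point with $K>0$, so the constant $\Delta$ is positive. We have shown the following.

\begin{lemma}\label{le:rigid}
An infinitesimally rigid closed level surface $\Sigma\subset U$ is an ovaloid. On it $\Delta$ is constant and $m$ agrees with a rigid field.
\end{lemma}

\subsection{Level ovaloids are ellipsoids}

We first examine the equation
\begin{equation}\label{eq:C}
\ip{\eta\times\nabla\phi}{\nabla\ip{C\eta}\eta}=0\quad\text{for all }\eta\in\R^3 .
\end{equation}
At a point of $U$ where it holds, choose orthonormal coordinates with $e_3$ parallel to $\nabla\phi$. Then $\eta_2\ip{(\partial_1C)\eta}\eta=\eta_1\ip{(\partial_2C)\eta}\eta$ as polynomials in $\eta$. So there is a vector $l$ such that
\[
\partial_jC=e_j\otimes l+l\otimes e_j,\qquad j=1,2 .
\]
It follows that $\partial_j(C\nabla\phi)=(\ip l{\nabla\phi}+\det H)\,e_j$. Next, differentiating $CH=(\det H)I$ gives
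\[
(e_j\otimes l+l\otimes e_j)H+C\,\partial_jH=(\partial_j\det H)I .
\]
Taking the trace and using $\tr(C\partial_jH)=\partial_j\det H$, we get $\partial_j\det H=\ip{Hl}{e_j}$. Now apply the equation with $j=1$ to $e_2$, apply the one with $j=2$ to $e_1$, and subtract. The third derivatives of $\phi$ cancel, leaving $\partial_j\det H=-\ip{Hl}{e_j}$. Both sides therefore vanish.

\begin{lemma}\label{le:C}
Where \eqref{eq:C} holds in $U$, there is a scalar $\lambda$ such that $\partial_e(C\nabla\phi)=\lambda e$ and $\partial_e\det H=0$ for all $e$ tangent to the level surface.
\end{lemma}

Suppose that $U$ contains a level ovaloid $\Sigma_{c_0}$. The neighbouring level surfaces $\Sigma_c$ are ovaloids and fill a collar. By (C2) and Lemma~\ref{le:rigid}, $m$ agrees on $\Sigma_c$ with a rigid field $R_c$. This depends smoothly on $c$, since it is fixed by its values at three non-collinear points. In the collar,
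\[
\ip v\xi^3-\ip w\xi^3=2\ip{\nabla\phi}\xi^3+6\,\ip\xi\nabla\int_{c_0}^{\phi(x)}\ip{R_c(x)}\xi^2\mrd c .
\]
The operator $W_\eta$ annihilates the left side by Lemma~\ref{le:fbp}, and it annihilates the last term. So the flow $\nabla\phi$ has $\rho_3=0$ in the collar for every axis. Equation \eqref{eq:lin} for this flow is then \eqref{eq:C}.

By Lemma~\ref{le:C}, $d(C\nabla\phi)=\lambda\,dx$ on $\Sigma_c$. Exterior differentiation shows that $\lambda$ is constant on $\Sigma_c$. It is not zero, since otherwise the constant vector $C\nabla\phi$ would have positive product $\Delta$ with $\nabla\phi$ all over a closed surface. Hence $C\nabla\phi=\lambda(x-x_c)$ for some point $x_c$, and
\begin{equation}\label{eq:supp}
\ip{x-x_c}{\nabla\phi}=\Delta/\lambda\quad\text{is a nonzero constant on }\Sigma_c .
\end{equation}
Thus $x_c$ lies inside $\Sigma_c$, and $h|\nabla\phi|$ is constant, where $h$ is measured from $x_c$. So $K=\Delta/|\nabla\phi|^4$ is a constant multiple of $h^4$. By (C3),
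\[
\Sigma_c=\{q_c=1\},\qquad q_c(x)=\ip{G_c(x-x_c)}{x-x_c}.
\]
Here $x_c$ and $G_c$ are smooth in $c$, being fixed by the moments of the enclosed body.

Differentiate $q_{\phi(x)}(x)=1$ in the direction $x-x_c$. By \eqref{eq:supp}, the quadratic polynomial $\partial_cq_c$ is constant on $\Sigma_c$. It vanishes at $x_c$, so it is a multiple of $q_c$. This means that $x_c$ is independent of $c$ and that the $G_c$ are proportional. In the collar, therefore, $\phi$ is a function of a single quadratic $q$, and \eqref{eq:shell} holds.

Finally, take the largest shell $\{r_-<q<r_+\}\subset U$ that contains the collar and on which $\phi$ is a function of $q$. Its level surfaces are ovaloids, so it is a reversal shell. We claim that it is all of $U$. If $r_-=0$, the centre is a critical point of $\phi$ and is not in $U$. Suppose that a boundary ellipsoid $E$ of the shell meets $U$. By continuity $\nabla\phi$ is a nonzero constant multiple of $\nabla q$ on $E$.

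If $E\subset\Omega$, the argument above extends the shell across $E$, contrary to its choice. If $E$ meets $\partial\Omega$, then $\phi=0$ on $E$. Near a common point, both $E$ and $\partial\Omega$ coincide with the regular zero set of a smooth extension of $\phi$. Hence $E\subset\partial\Omega$, contrary to $E$ meeting $U$. So the shell is open and closed in $U$, which proves the claim. Together with Lemma~\ref{le:rigid}, this yields the following.

\begin{theorem}\label{th:shell}
Let $v,w$ have the same first three moments on all rays, and let $U$ be a component of $\{v\ne w\}$. If one closed level surface of $\phi$ in $U$ is infinitesimally rigid, in particular if one is an ovaloid, then $U$ is a reversal shell.
\end{theorem}

\section{Potential cases}\label{sec:pot}

Potential flows are the ones about which the first moment says least, and Theorem~\ref{th:two} concerns generic flows, which have vorticity. Here, however, our system is linear. Let $v=\nabla u$, and write $\delta_i=-\rho_2$ and $\kappa_i=\rho_3$ for the axis $e_i$. Then \eqref{eq:lin} becomes
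\begin{equation}\label{eq:sys}
\begin{pmatrix}
0&\partial_3\delta_1&-\partial_2\delta_1\\
-\partial_3\delta_2&0&\partial_1\delta_2\\
\partial_2\delta_3&-\partial_1\delta_3&0
\end{pmatrix}
\begin{pmatrix}v_1\\v_2\\v_3\end{pmatrix}
=\begin{pmatrix}\kappa_1\\\kappa_2\\\kappa_3\end{pmatrix}.
\end{equation}
All entries come from the data by Lemma~\ref{le:fbp}. Cramer's rule gives $v(x)$, with no choice of sign and no integration, wherever
\[
\partial_3\delta_1\,\partial_1\delta_2\,\partial_2\delta_3-\partial_2\delta_1\,\partial_3\delta_2\,\partial_1\delta_3\ne0 .
\]
This determinant is a polynomial in the derivatives of $u$, and not the zero polynomial. It equals $-1$ at the origin for $u=\frac12(|x|^2+x_1x_2^2+x_2x_3^2+x_3x_1^2)$.

We now remove every genericity assumption. Let $\curl v$ be constant, let $w$ share three moments with $v$ on all rays, and let $U$ be a component of $\{v\ne w\}$. By \eqref{eq:E2}, $\delta[v]=\delta[w]$ for every axis. Since $\delta=\det(S|_{\eta^\perp})+\omega^2/4$, the forms $S[m]+H$ and $S[m]-H$ have the same determinant on every plane.

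Let $U_0\subset U$ be the open set where $H$ is definite. It is nonempty by Lemma~\ref{le:abp}. At its points, the trace of $S[m]$ with respect to $H$ vanishes on every plane. Applying this to the three coordinate planes of a basis that diagonalises both forms gives $S[m]=0$. By \eqref{eq:nzero} and \eqref{eq:E3}, equation \eqref{eq:C} holds in $U_0$.

Choose a point of $U_0$ at which $\phi$ takes a nonzero regular value, and let $\Sigma\subset U$ be the closed level surface through it. By Lemma~\ref{le:C}, $\det H$ is a nonzero constant on each component of $\Sigma\cap U_0$. Such a component is therefore closed as well as open in $\Sigma$. So $H$ is definite on all of $\Sigma$, which is consequently an ovaloid. By Theorem~\ref{th:shell}, $U$ is a reversal shell.

It remains to identify $m=\alpha(q)+\beta(q)\times x$ in this shell. After subtracting a rigid field, $m$ is curl free. Its circulation around every plane section of a level ellipsoid vanishes, so $\beta=0$. Then $\nabla q\times\alpha'(q)=0$ on each ellipsoid, so $\alpha$ is constant. With Lemma~\ref{le:shell} we arrive at the complete answer in this case.

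\begin{theorem}\label{th:pot}
Let $v$ be a potential flow, or any flow of constant vorticity, and let $w$ be an arbitrary flow. The following are equivalent.
\begin{itemize}
\item[(i)] $v$ and $w$ have the same Doppler spectrum on every ray.
\item[(ii)] $v$ and $w$ have the same first three moments on every ray.
\item[(iii)] $\{v\ne w\}$ is a disjoint union of ellipsoidal shells $\{r_-<q<r_+\}$, on each of which $v=R+g(q)\nabla q$ and $w=R-g(q)\nabla q$ for a rigid field $R$.
\end{itemize}
The quadratic $q$, the function $g$ and the field $R$ may depend on the shell. If $v$ is a potential flow, each $R$ is a constant vector.
\end{theorem}

\section{Conclusions and further work}

Doppler spectra determine a generic flow, including the potential part that the first moment loses, and two rotation axes are enough. With three axes the velocity at a point is a root of an explicit polynomial system, which is linear for potential flows. For potential flows the only ambiguity is between expansion and contraction in ellipsoidal shells.

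We have not classified all exceptional pairs with non-constant vorticity. By Theorem~\ref{th:shell}, any further example must have a region in which every closed level surface of $\phi$ fails to be infinitesimally rigid. We do not know whether this can happen. In the plane we have proved generic uniqueness but no classification.

The reconstruction differentiates the data several times, so it will need regularisation, and it has not been tested numerically. It would also be useful to know whether a pointwise system like that of Lemma~\ref{le:alg} exists for rank two tensors, where the spectra are the Bragg edge profiles discussed in \cite{Li}.

\begin{thebibliography}{99}
\bibitem{An} F. Andersson. The Doppler moment transform in Doppler tomography. \emph{Inverse Problems} 21 (2005), 1249--1274.
\bibitem{Bl} W. Blaschke. \emph{Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}. Springer, 1923.
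\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{De} A. Deicke. \"Uber die Finsler-R\"aume mit $A_i=0$. \emph{Arch. Math.} 4 (1953), 45--51.
\bibitem{DL} N. M. Desai and W. R. B. Lionheart. An explicit reconstruction algorithm for the transverse ray transform of a second rank tensor field from three axis data. \emph{Inverse Problems} 32 (2016), 115009.
\bibitem{Gu} M. E. Gurtin. The linear theory of elasticity. In \emph{Handbuch der Physik} VIa/2. Springer, 1972.
\bibitem{Hi} M. W. Hirsch. \emph{Differential Topology}. Springer, 1976.
\bibitem{Li} W. R. B. Lionheart. Histogram tomography. \emph{Mathematics in Engineering} 2 (2020), 55--74; arXiv:1809.10446.
\bibitem{LS} W. Lionheart and V. Sharafutdinov. Reconstruction algorithm for the linearized polarization tomography problem with incomplete data. \emph{Contemp. Math.} 494 (2009), 137--160.
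\bibitem{Mi} R. K. Mishra. Full reconstruction of a vector field from restricted Doppler and first integral moment transforms in $\R^n$. arXiv:1908.10984.
\bibitem{Na} F. Natterer. \emph{The Mathematics of Computerized Tomography}. Teubner and Wiley, 1986.
\bibitem{Sh} V. Sharafutdinov. Slice-by-slice reconstruction algorithm for vector tomography with incomplete data. \emph{Inverse Problems} 23 (2007), 2603--2627.
\bibitem{SSLP} G. Sparr, K. Str\aa hl\'en, K. Lindstr\"om and H. W. Persson. Doppler tomography for vector fields. \emph{Inverse Problems} 11 (1995), 1051--1061.
\bibitem{Sp} M. Spivak. \emph{A Comprehensive Introduction to Differential Geometry}, Vol.~5. Publish or Perish, 3rd edition, 1999.
\end{thebibliography}

\end{document}
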